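\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\title[Snake instability of trapped dark solitons]
{Snake instability of dark solitons of arbitrary shape for the trapped Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

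\begin{document}

\begin{abstract}
We study real sign-changing stationary states (dark solitons) of the defocusing cubic Schr\"odinger equation with a confining potential on $\R^d$, $d\geq2$, in the Thomas--Fermi limit. We prove that such a state has a positive eigenvalue in its linearization as soon as its nodal set misses one ball in the bulk whose radius is a fixed number of healing lengths. No symmetry, nondegeneracy or asymptotic description of the state is assumed. In particular, all sign-changing states whose action lies in a macroscopic window above the minimum are spectrally unstable, and so are all those of bounded Morse index. We also bound the growth rate and the number of unstable modes from below.

For the isotropic harmonic trap we show that ring and shell solitons with any number of nodes are unstable once their mean density exceeds a constant that depends only on $d$. In dimensions two and three, all these states are orbitally unstable.
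\end{abstract}

\maketitle

\section{Introduction}

We consider the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\partial_t\psi=-\e^2\Delta\psi+V(x)\psi+|\psi|^2\psi,\qquad (t,x)\in\R\times\R^d,\quad d\geq2,
\end{equation}
and its standing waves $e^{-i\mu t}u(x)$ with a real profile $u$. The profile satisfies
\begin{equation}\label{S}
\e^2\Delta u+(a-u^2)u=0,\qquad a:=\mu-V.
\end{equation}
The chemical potential $\mu>0$ and the trap $V$ are fixed, and we always assume that
\begin{equation}\label{V}
\begin{split}
&V\in C^2(\R^d),\quad V\geq0,\quad V(x)\to\infty\ \text{ as }|x|\to\infty,\\
&D:=\{a>0\}\ \text{ is nonempty and connected},\qquad \nabla V\neq0\ \text{ on }\{a=0\}.
\end{split}
\end{equation}
The limit $\e\to0$ is the Thomas--Fermi limit. In this limit the density of the ground state approaches $\max(a,0)$, and the natural length scale at $x\in D$ is the healing length
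$$\xi(x)=\e/\sqrt{a(x)}.$$
The basic example is a positive definite quadratic form $V$ with $\mu=1$. Here $\Psi(t,x)=\sqrt\omega\,\psi(\omega t,x/\sqrt\omega)$, with $\omega=1/\e$, solves
\begin{equation}\label{phys}
i\partial_t\Psi=-\Delta\Psi+V(x)\Psi+|\Psi|^2\Psi,
\end{equation}
so that small $\e$ means a large chemical potential $\omega$.

Equation \eqref{GP} describes a trapped repulsive Bose--Einstein condensate. The sign-changing solutions of \eqref{S} are its stationary dark solitons: stripes, crosses, rings, spherical shells, and so on (see the monograph \cite{KFC}). Kuznetsov and Turitsyn \cite{KT} found that a straight dark soliton on a homogeneous background is unstable to transverse undulations. This is the snake instability. Its effect in a trapped condensate was observed in \cite{And}.

For trapped dark solitons there is a large numerical and asymptotic literature. Planar solitons were studied in \cite{Fed}, rings in \cite{Theo}, and shells in \cite{Wang}. The formal theory of \cite{KWCF} predicts the unstable eigenvalues of rings and shells as $\e\to0$. These works suggest that at high density a dark soliton is unstable whatever its shape. High density is needed: the computations of \cite{Wang} show stable shells near the linear limit.

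Rigorous results are fewer. The linear instability of the straight soliton with $V=0$ was proved by Rousset and Tzvetkov \cite{RT}, and their proof separates variables. In the Thomas--Fermi limit, the ground state is described in \cite{GaPe,KS}, and the excited states in dimension one in \cite{Pel}. Multidimensional states near the linear limit were treated by bifurcation methods in \cite{KKC}. To our knowledge, the snake instability in the Thomas--Fermi limit has not been proved for trapped states in dimension $d\geq2$.

The standard tool for real profiles is the theorem of Grillakis and Jones \cite{Gri,Jon}, which compares the Morse indices of two Schr\"odinger operators $L_\pm$. For a profile of unknown shape neither index is available, and information on one part of the profile does not control their difference. A second difficulty is that nodal surfaces may cross, cluster, or approach $\partial D$, where the density degenerates.

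Our work consists of four parts. Firstly, we give a local counterpart of the Grillakis/Jones criterion. The number of real eigenvalues larger than $\lambda$ is at least the Morse index of the single quadratic form
$$Q_\lambda(\varphi)=\|(-\e^2\Delta-a+2u^2)\varphi\|_2^2+\lambda^2\|\varphi\|_2^2-\lambda\|u\varphi\|_2^2$$
(Proposition \ref{crit}). Thus one compactly supported test function proves instability, whatever $u$ does elsewhere. For $d=2,3$ a positive eigenvalue implies orbital instability (Proposition \ref{orb}).

Secondly, we prove that a nodal set cannot be confined to the boundary layer of $D$ (Theorem \ref{edge}). This rests on a comparison result for the Painlev\'e equation $\Delta w+(y_1-w^2)w=0$ on $\R^d$.

Thirdly, we prove the main result, Theorem \ref{main}. There is a constant $R_d$, depending only on $d$, such that for small $\e$ every sign-changing solution without zeros in one ball $B(x,R_d\xi(x))$ in the bulk is unstable. The idea is to move the ball until it touches the nodal set; near the contact point the solution has to be close to a straight soliton. The theorem applies to all sign-changing states whose action exceeds the minimum by at most $\delta$, and to all those of Morse index at most $\delta\e^{-d}$, where $\delta>0$ is independent of $\e$ (Corollary \ref{cor}). If each sign occupies a ball of fixed size, then there are at least $c\e^{1-d}$ unstable modes with growth rate of order one (Theorem \ref{rate}).

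Lastly, for $V=|x|^2$ we treat radial states without any condition on the nodal set (Theorem \ref{radial}). In the variables of \eqref{phys}, every ring or shell soliton of mass at least $C_d\,\omega^{d/2}$ is unstable. For comparison, the ground state has mass of order $\omega^{1+d/2}$.

Section 2 contains the instability criterion, and Section 3 the analysis of stationary states for small $\e$. The instability theorems are stated and proved in Section 4.

\medskip

\textbf{Notation.} We write $\langle f,g\rangle=\int f\overline g\,dx$, and $\|\cdot\|_q$ is the norm of $L^q(\R^d)$. The ball with center $x$ and radius $\rho$ is $B(x,\rho)$, and $\Lambda$ is the first Dirichlet eigenvalue of $-\Delta$ in $B(0,1)$. We put
$$D_b=\{a\geq b\},\qquad Z(u)=\{u=0\},\qquad T(s)=\tanh(s/\sqrt2).$$
For small $b>0$ the gradient flow of $a$ retracts $D$ onto $D_b$, so $D_b$ is connected.

The operator $H=-\e^2\Delta+V$ is self-adjoint in $L^2(\R^d)$ and has compact resolvent. Its form domain is $\Sigma$, and $X=\dom(H)$ carries the graph norm. The number of negative eigenvalues of a self-adjoint operator $L$ is $\ind(L)$. The letters $c,C$ denote positive constants that may change from line to line. In compactness arguments we pass to subsequences without saying so.

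\section{Spectral and orbital instability}

By a \emph{stationary state} we mean a real critical point $u\in\Sigma\cap L^4(\R^d)$ of the action
$$S_\e(u)=\int_{\R^d}\Big(\frac{\e^2}{2}|\nabla u|^2-\frac a2u^2+\frac14u^4\Big)dx.$$
Testing \eqref{S} with $(\pm u-\sqrt\mu)_+$ gives $u^2\leq\mu$. Hence $u\in X\cap C^2(\R^d)$.

Substituting $\psi=e^{-i\mu t}(u+w)$ into \eqref{GP}, we obtain
\begin{equation}\label{pert}
\partial_tw=Aw-i\big(uw^2+2u|w|^2+|w|^2w\big),
\end{equation}
where
$$Aw=-i(Lw+u^2\overline w),\qquad L=-\e^2\Delta-a+2u^2,\qquad \dom(A)=\dom(L)=X.$$
The operator $A$ is real-linear. On the pair $(\re w,\im w)$ it acts in the familiar way:
$$A=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad L_\pm=L\pm u^2.$$
It is a bounded perturbation of the skew-adjoint operator $-iH$, so it has compact resolvent. Since $\re\langle Aw,w\rangle\leq\mu\|w\|_2^2$, its positive eigenvalues form a finite subset of $(0,\mu]$. We count them by
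$$N(\lambda)=\sum_{\sigma>\lambda}\dim_\R\ker(A-\sigma),\qquad\lambda\geq0.$$

\begin{definition}
The stationary state $u$ is spectrally unstable if the complexification of $A$ has an eigenvalue with positive real part.
\end{definition}

Let $\mathcal O(u)$ be the set of all $e^{i\theta}u\circ g$, where $\theta\in\R$ and $g$ is an isometry of $\R^d$ with $V\circ g=V$. These isometries form a compact group, so $\mathcal O(u)$ is compact in $L^2(\R^d)$.

\begin{definition}
The stationary state $u$ is orbitally unstable if there are $\eta>0$ and solutions $\psi_n\in C([0,t_n],X)\cap C^1([0,t_n],L^2)$ of \eqref{GP} such that
$$\|\psi_n(0)-u\|_X\to0,\qquad \inf_{v\in\mathcal O(u)}\|\psi_n(t_n)-v\|_2\geq\eta.$$
\end{definition}

We use this notion for $d=2,3$. In these dimensions $X\hookrightarrow L^\infty(\R^d)$, because $|(H+1)^{-1}f|\leq(-\e^2\Delta+1)^{-1}|f|$. Solutions in the above class are therefore unique, by Gronwall's lemma. The definition implies instability in the energy space $\Sigma$.

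For $\lambda>0$ and complex-valued $\varphi\in X$, set
\begin{equation}\label{Q}
Q_\lambda(\varphi)=\|L\varphi\|_2^2+\lambda^2\|\varphi\|_2^2-\lambda\|u\varphi\|_2^2.
\end{equation}

\begin{proposition}\label{crit}
Let $u$ be a stationary state and $\lambda>0$. If $Q_\lambda$ is negative definite on a subspace $Y\subset X$ of complex dimension $k$, then $N(\lambda)\geq k$.
\end{proposition}

\begin{proof}
\textit{Step 1.} For $\sigma>0$ define
$$G_\sigma=(L-i\sigma)^{-1},\qquad B_\sigma=uG_\sigma u,\qquad M_\sigma f=-B_\sigma\overline f.$$
The operator $B_\sigma$ is compact and norm continuous in $\sigma$, and $\|B_\sigma\|\leq\mu/\sigma$. Since $L$ is self-adjoint and commutes with complex conjugation, we have $\int(B_\sigma f)g\,dx=\int f(B_\sigma g)\,dx$. Therefore $M_\sigma$ is compact and self-adjoint on the real Hilbert space $(L^2(\R^d),\re\langle\cdot,\cdot\rangle)$. As $M_\sigma(if)=-iM_\sigma f$, opposite eigenvalues of $M_\sigma$ have the same multiplicity.

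The equation $Aw=\sigma w$ is equivalent to $w=-G_\sigma(u^2\overline w)$. Hence $w\mapsto uw$ is a real-linear bijection of $\ker(A-\sigma)$ onto $\ker(M_\sigma-1)$, with inverse $f\mapsto-G_\sigma(u\overline f)$.

\noindent\textit{Step 2.} Let $\varphi\in Y\setminus\{0\}$, $f=u\varphi$ and $g=G_\lambda(uf)$. The inequality $Q_\lambda(\varphi)<0$ shows that $f\neq0$, and then $g\neq0$. We have
$$\im\langle B_\lambda f,f\rangle=\im\langle g,(L-i\lambda)g\rangle=\lambda\|g\|_2^2,\qquad
\|f\|_2^2=\langle uf,\varphi\rangle=\langle g,(L+i\lambda)\varphi\rangle.$$
Consequently,
$$\|f\|_2^4\leq\|g\|_2^2\big(\|L\varphi\|_2^2+\lambda^2\|\varphi\|_2^2\big)<\lambda\|g\|_2^2\|f\|_2^2\leq\|B_\lambda f\|_2\|f\|_2^3.$$
Thus $\|M_\lambda\overline f\|_2>\|\overline f\|_2$ for all nonzero $f\in uY$, and $uY$ has real dimension $2k$. By the min-max principle, $M_\lambda^2$ has at least $2k$ eigenvalues larger than $1$. By the symmetry in Step 1, $M_\lambda$ has at least $k$ eigenvalues larger than $1$.

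\noindent\textit{Step 3.} Let $\beta_1(\sigma)\geq\beta_2(\sigma)\geq\dots$ be the positive eigenvalues of $M_\sigma$, repeated according to multiplicity and completed by zeros. They are continuous in $\sigma$ and tend to $0$ as $\sigma\to\infty$. So for each $j\leq k$ there is $\sigma_j>\lambda$ with $\beta_j(\sigma_j)=1$. If $l$ of the numbers $\sigma_j$ equal $\sigma$, then $\dim_\R\ker(M_\sigma-1)\geq l$. Step 1 now gives $N(\lambda)\geq k$.
\end{proof}

\begin{remark}
Step 1 is a Birman--Schwinger reduction. The relation between the singular values of a complex symmetric operator and an antilinear eigenvalue problem is classical, see \cite{GarPut}. Continuation in the growth rate, as in Step 3, is used for instance by Lin \cite{Lin}. What we add is the passage to the form \eqref{Q}, which involves only a differential operator.
\end{remark}

\begin{proposition}\label{orb}
Let $d\in\{2,3\}$. If $N(0)\geq1$, then $u$ is orbitally unstable.
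\end{proposition}

\begin{proof}
We use an expansion in powers of the growing mode (compare \cite{Gre}), which converges in our case.

\noindent\textit{Step 1.} Let $\lambda$ be the largest positive eigenvalue of $A$, and let $Aw_1=\lambda w_1$, $w_1\neq0$. For every integer $j\geq2$ the operator $j\lambda-A:X\to L^2$ is invertible. Write $A=-iH+P$ with $P$ bounded. If $\sigma\geq2\|P\|$, $\sigma\geq\lambda$ and $(\sigma-A)w=f$, then $\|w\|_2\leq2\|f\|_2/\sigma$ and $\|Hw\|_2\leq4\|f\|_2$. It follows that
\begin{equation}\label{res}
\sup_{j\geq2}\|(j\lambda-A)^{-1}\|_{L^2\to X}<\infty.
\end{equation}

\noindent\textit{Step 2.} Define $w_j\in X$ for $j\geq2$ by
$$(j\lambda-A)w_j=-iu\sum_{k+l=j}(w_kw_l+2w_k\overline{w_l})-i\sum_{k+l+m=j}w_kw_l\overline{w_m},$$
where all indices are positive. By \eqref{res} and the embedding $X\hookrightarrow L^2\cap L^\infty$,
$$\|w_j\|_X\leq C\sum_{k+l=j}\|w_k\|_X\|w_l\|_X+C\sum_{k+l+m=j}\|w_k\|_X\|w_l\|_X\|w_m\|_X.$$
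By the Implicit Function Theorem, the equation $y=\|w_1\|_Xz+C(y^2+y^3)$ has an analytic solution $y(z)=\sum_{j\geq1}y_jz^j$ near $z=0$. Induction gives $\|w_j\|_X\leq y_j$. Hence the series
$$w(t)=\sum_{j\geq1}e^{j\lambda t}w_j$$
converges in $X$, together with its derivative, on some half-line $t\leq t_0$. It solves \eqref{pert} there, and $\|w(t)\|_X\to0$ as $t\to-\infty$.

\noindent\textit{Step 3.} Decreasing $t_0$, we may assume $\partial_tw(t_0)\neq0$. Every element of $\mathcal O(u)-u$ is an equilibrium of \eqref{pert}. Therefore $u+w(t_0)$ is at positive $L^2$-distance from the compact set $\mathcal O(u)$. It remains to take $t_n=n$ and $\psi_n(t)=e^{-i\mu t}\big(u+w(t+t_0-n)\big)$.
\end{proof}

\section{Stationary states in the Thomas--Fermi limit}

\subsection{The bulk}
We start with two standard local bounds. The first is of Keller--Osserman type. For the second, compare \cite[Section 2]{HLSWW}.

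\begin{lemma}\label{loc}
Let $w$ be a real $C^2$ solution of $\Delta w+(q-w^2)w=0$ on the closure of $B(x,\rho)$, and let $q_0\geq0$.

$(i)$ If $q\leq q_0$ in $B(x,\rho)$, then $w(x)^2\leq q_0+(2d+12)\rho^{-2}$.

$(ii)$ If $q\geq q_0$ and $w>0$ in $B(x,\rho)$, then $w(x)^2\geq q_0-\Lambda\rho^{-2}$.
\end{lemma}

\begin{proof}
$(i)$ The function $z=w^2-q_0$ satisfies $\Delta z\geq2z^2$ where it is positive. The function $\zeta(y)=(2d+12)\rho^2(\rho^2-|y-x|^2)^{-2}$ satisfies $\Delta\zeta\leq2\zeta^2$ and tends to $\infty$ at the boundary. So $z-\zeta$ cannot have a positive maximum, and $z(x)\leq\zeta(x)$.

$(ii)$ By considering slightly smaller balls, we may assume that $w>0$ on the closed ball. Let $e$ be the first Dirichlet eigenfunction of the ball, with $e(x)=\max e=1$. The quotient $w/e$ attains its minimum $\tau$ at an interior point $y$. There $\Delta w\geq\tau\Delta e=-\Lambda\rho^{-2}w$, so that $w(y)^2\geq q_0-\Lambda\rho^{-2}$. Finally, $w(x)\geq\tau\geq w(y)$.
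\end{proof}

On the scale of the healing length, \eqref{S} becomes the Allen--Cahn equation
\begin{equation}\label{AC}
\Delta v+v-v^3=0\quad\text{on }\R^d,\qquad|v|\leq1.
\end{equation}
Its solutions form a compact subset of $C^2_{\rm loc}(\R^d)$. By a \emph{kink} we mean a solution $T(e\cdot y-s)$ with $|e|=1$ and $s\in\R$. We need the following known facts. Part $(i)$ is due to Modica \cite{Mod} and, for the equality case, to Caffarelli, Garofalo and Segala \cite[Theorem 5.1]{CGS}. Part $(ii)$ is due to Hamel, Liu, Sicbaldi, Wang and Wei \cite[Corollary 5]{HLSWW}.

\begin{theorem}\label{known}
Let $v$ solve \eqref{AC}.

$(i)$ We have $2|\nabla v|^2\leq(1-v^2)^2$. If equality holds at one point, then $v\equiv\pm1$ or $v$ is a kink.

$(ii)$ If $v>0$ in $\{y_1>0\}$ and $v(0)=0$, then $v(y)=T(y_1)$.
\end{theorem}

\begin{lemma}\label{blow}
Let $u_n$ be stationary states with $\e=\e_n\to0$. Let $x_n\in D$ satisfy $a(x_n)\e_n^{-2/3}\to\infty$, and let $O_n$ be orthogonal matrices. Then a subsequence of
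$$v_n(y)=a(x_n)^{-1/2}\,u_n\big(x_n+\xi(x_n)O_ny\big)$$
converges in $C^1_{\rm loc}(\R^d)$ to a solution $v$ of \eqref{AC}.

If moreover $\sup|v|=1$, then for every $R>0$ there are points $x_n'=x_n+O(\xi(x_n))$ such that $u_n$ has no zero in $B(x_n',R\xi(x_n'))$ for large $n$ in this subsequence.
\end{lemma}

\begin{proof}
We have $\xi(x_n)\to0$ and $\Delta v_n+(q_n-v_n^2)v_n=0$, where
\begin{equation}\label{qn}
q_n(y)=\frac{a(x_n+\xi(x_n)O_ny)}{a(x_n)}=1+O\big(\e_na(x_n)^{-3/2}|y|\big)\to1
\end{equation}
locally uniformly. Lemma \ref{loc}-$(i)$ with arbitrarily large $\rho$ gives $\limsup v_n^2\leq1$ locally uniformly. The first assertion follows from elliptic estimates.

Suppose that $|v(y^k)|\to1$. By the strong maximum principle, a subsequence of $v(\cdot+y^k)$ converges locally uniformly to $1$ or $-1$. So $|v|\geq\frac12$ on some ball $B(y,2R)$. In view of \eqref{qn}, we can take $x_n'=x_n+\xi(x_n)O_ny$.
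\end{proof}

\subsection{The boundary layer}
Lemma \ref{blow} says nothing about the layer $a=O(\e^{2/3})$. The next theorem shows that the nodal set always reaches beyond it.

\begin{theorem}\label{edge}
For every $K>0$ there is $\e_0>0$ such that, for $\e<\e_0$, every sign-changing stationary state has a zero in $D_{K\e^{2/3}}$.
\end{theorem}

The layer is governed by the equation
\begin{equation}\label{PII}
\Delta w+(y_1-w^2)w=0\quad\text{on }\R^d.
\end{equation}
By Hastings and McLeod \cite{HM}, the equation $h''+(s-h^2)h=0$ has a solution on $\R$ with $h>0$ and $h'>0$. (It is $h(s)=\sqrt2\,y(-s)$, where $y$ is their positive decreasing solution of $y''=sy+2y^3$.) Equation \eqref{PII} also has sign-changing solutions \cite{CKS}. We show that none of them is positive for large $y_1$. The proof uses the sliding method, in the spirit of \cite{BHM}.

\begin{lemma}\label{liou}
Let $w\in C^2(\R^d)$ solve \eqref{PII}, and let $w>0$ in some half-space $\{y_1>s_0\}$. Then $w(y)\geq h(y_1)>0$ on $\R^d$.
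\end{lemma}

\begin{proof}
\textit{Step 1.} Lemma \ref{loc} with $\rho=1$ gives $w^2\leq(y_1)_++C$ on $\R^d$, and $w\geq\sqrt{y_1-C}$ for large $y_1$. The same bounds hold for $h(y_1)$. Hence $h(y_1)-w$ is bounded on $\R^d$, and the translates of $w$ in the variables $y_2,\dots,y_d$ are precompact in $C^2_{\rm loc}(\R^d)$. Fix $s_1\geq2$ such that
\begin{equation}\label{low}
w\geq\sqrt{y_1/2}\qquad\text{for }y_1\geq s_1,
\end{equation}
and let $\Pi=\{-1\leq y_1\leq s_1\}$.

Call $f\in C^2(\R)$ a \emph{barrier} if $f\leq h$ and $f''+(s-f^2)f>0$ on $\R$. We regard $h$ and the barriers as functions of $y_1$.

\noindent\textit{Step 2.} We claim that if $f$ is a barrier and $w\geq f$ on $\Pi$, then $w\geq f$ on $\R^d$ and $\inf_\Pi(w-f)>0$.

The function $z=f-w$ is bounded above, and
$$\Delta z\geq(f^2+fw+w^2-y_1)z.$$
Consider a point where $z>0$. Either $y_1<-1$, and the coefficient is at least $1$; or $y_1>s_1$, and by \eqref{low} it is at least $3w^2-y_1\geq1$. So $\Delta z\geq z$ wherever $z>0$. It follows that $z-\eta\sum_j\cosh y_j$ cannot have a positive maximum for any $\eta>0$. Thus $z\leq0$.

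If $\inf_\Pi(w-f)=0$, then a limit $\tilde w$ of translates of $w$ solves \eqref{PII} and satisfies $\tilde w\geq f$ on $\R^d$, with equality at some point. At that point
$$\Delta\tilde w\geq f''>(f^2-y_1)f=\Delta\tilde w,$$
which is absurd. The claim is proved.

Now let $f_t$ be a family of barriers, indexed by an interval and continuous in $C([-1,s_1])$. By the claim, the set of $t$ with $w\geq f_t$ on $\Pi$ is open and closed. Hence, if $w\geq f_t$ on $\Pi$ for one $t$, then $w\geq f_t$ on $\R^d$ for all $t$.

\noindent\textit{Step 3.} For $t>1$ the function $f=-th$ is a barrier, since $f''+(s-f^2)f=t(t^2-1)h^3$. It lies below $w$ on $\Pi$ for large $t$. By Step 2, $w\geq-h$ on $\R^d$. Moreover,
\begin{equation}\label{gap}
\inf_\Pi(w+h)>0.
\end{equation}
Otherwise a limit of translates of $w$ would touch the solution $-h$ from above. By the strong maximum principle it would equal $-h$, contrary to \eqref{low}.

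\noindent\textit{Step 4.} Let $\Xi$ be a primitive of $h$, and put
$$f_t(s)=h(s)\,T(\Xi(s)-t),\qquad t\in\R.$$
From $h''+sh=h^3$ and $T''=T^3-T$ we get
$$f_t''+(s-f_t^2)f_t=3hh'\,T'(\Xi-t)>0.$$
So every $f_t$ is a barrier. As $t\to+\infty$ we have $f_t\to-h$ uniformly on $\Pi$. By \eqref{gap}, $w\geq f_t$ on $\Pi$ for large $t$. By Step 2, $w\geq f_t$ on $\R^d$ for all $t$. Letting $t\to-\infty$ gives $w\geq h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
Suppose that $u_n$ are sign-changing stationary states with $\e_n\to0$ and without zeros in $D_{K\e_n^{2/3}}$. This set is connected, so we may assume that $u_n>0$ there. Testing \eqref{S} with $u_n^-=\max(-u_n,0)$ gives
$$\int a(u_n^-)^2dx=\int\big(\e_n^2|\nabla u_n^-|^2+(u_n^-)^4\big)dx>0.$$
Hence there are points $x_n$ with $u_n(x_n)<0$ and $0<a(x_n)<K\e_n^{2/3}$. We may assume $x_n\to x_*$, where $a(x_*)=0$. By \eqref{V}, we can choose coordinates in which $\nabla a(x_*)=ge_1$ with $g>0$. Set
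$$l_n=(\e_n^2/g)^{1/3},\qquad y^n=\frac{a(x_n)}{gl_n}\,e_1,\qquad w_n(y)=\frac{u_n(x_n+l_n(y-y^n))}{\sqrt{gl_n}}.$$
Then $|y^n|\leq K_1:=Kg^{-2/3}$, so we may assume $y^n\to y^*$. Furthermore,
$$\Delta w_n+(\tilde q_n-w_n^2)w_n=0,\qquad\tilde q_n(y)=\frac{a(x_n+l_n(y-y^n))}{gl_n}\to y_1$$
locally uniformly. By Lemma \ref{loc}-$(i)$ and elliptic estimates, $w_n$ converges locally uniformly to a solution $w$ of \eqref{PII}, and $w(y^*)\leq0$.

We have $w_n>0$ wherever $\tilde q_n\geq K_1$. Therefore Lemma \ref{loc}-$(ii)$ shows that $w\geq0$ and $w^2\geq y_1-1-\Lambda$ for $y_1>K_1+1$. Lemma \ref{liou} now gives $w(y^*)>0$, a contradiction.
\end{proof}

\section{Instability of dark solitons}

\subsection{Instability analysis for profiles of arbitrary shape}
Our main result is the following.

\begin{theorem}\label{main}
For every $d\geq2$ there is $R_d>0$ with the following property. Assume \eqref{V}, and let $\mathcal K\subset D$ be compact. Then there is $\e_0=\e_0(V,\mu,\mathcal K)>0$ such that, if $\e<\e_0$ and $u$ is a sign-changing stationary state with
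\begin{equation}\label{hole}
Z(u)\cap B\big(x_0,R_d\,\xi(x_0)\big)=\emptyset\qquad\text{for some }x_0\in\mathcal K,
\end{equation}
then $A$ has a real eigenvalue larger than $\e^{2/3}$. In particular, $u$ is spectrally unstable. If $d\in\{2,3\}$, it is also orbitally unstable.
\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{V}. There are $\delta,\e_0>0$ such that, for $\e<\e_0$, the conclusions of Theorem \ref{main} hold for every sign-changing stationary state that satisfies at least one of the conditions
$$(i)\ \ S_\e(u)\leq\inf S_\e+\delta,\qquad\qquad(ii)\ \ \ind(L_+)\leq\delta\e^{-d}.$$
\end{corollary}

\begin{remark}
$(i)$ Condition \eqref{hole} holds for small $\e$ along any family whose nodal sets avoid a fixed ball in $D$. This includes every family whose nodal sets converge in $D$ to a finite union of hypersurfaces, with arbitrary intersections and multiplicities.

$(ii)$ The number $\ind(L_+)$ is the Morse index of $u$ as a critical point of $S_\e$ among real functions. So the corollary covers all sign-changing min-max solutions of bounded index.

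$(iii)$ If $V$ is even in $x_1$, the minimizer of $S_\e$ among functions odd in $x_1$ is the planar dark soliton, or stripe. Its action is $\inf S_\e+o(1)$, so it is unstable for small $\e$.
\end{remark}

The proofs rely on the next lemma, which produces a negative direction of $Q_\lambda$ wherever a large ball touches the nodal set.

\begin{lemma}\label{test}
Let $0<\gamma_0\leq\gamma_1<1/\sqrt{17}$. There are $R,\rho>0$, depending only on $d,\gamma_0,\gamma_1$, and $K>0$, depending also on $V$ and $\mu$, with the following property. Let $u$ be a stationary state, and let
\begin{equation}\label{touch}
x\in D_{K\e^{2/3}},\qquad\dist(x,Z(u))=R\,\xi(x).
\end{equation}
Then there is $\varphi\in C_c^\infty\big(B(x,(R+\rho)\xi(x))\big)$ such that $Q_\lambda(\varphi)<0$ for all $\lambda\in[\gamma_0a(x),\gamma_1a(x)]$.
\end{lemma}

\begin{proof}
\textit{Step 1.} We first treat the kink. Let $\nu=(\sqrt{17}-1)/2$, so that $\nu(\nu+1)=4$, and let $p(s)=\sech^\nu(s/\sqrt2)$. A direct computation gives
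$$-p''+(2T^2-1)p=-\kappa^2p,\qquad\kappa^2=\frac{\nu^2}2-1=\frac{5-\sqrt{17}}4>0.$$
Since $\int_\R\sech^{2\nu+2}=\frac{2\nu}{2\nu+1}\int_\R\sech^{2\nu}$, we also have
$$\int_\R T^2p^2\,ds=\frac1{\sqrt{17}}\int_\R p^2\,ds.$$
The function $p(y_1)e^{i\kappa y_2}$ is annihilated by $-\Delta-1+2T(y_1)^2$; this is where $d\geq2$ is used. Fix $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near the origin, and put
\begin{equation}\label{Phi}
\Phi(y)=\chi(y/\rho)\,p(y_1)\,e^{i\kappa y_2}.
\end{equation}
As $\rho\to\infty$, the norm $\|\Phi\|_2^2$ is of order $\rho^{d-1}$, and
$$\frac{\|(-\Delta-1+2T(y_1)^2)\Phi\|_2}{\|\Phi\|_2}=O(\rho^{-1}),\qquad\frac{\|T(y_1)\Phi\|_2^2}{\|\Phi\|_2^2}\to\frac1{\sqrt{17}}.$$
Therefore we can fix $\rho$, and then $\eta>0$, such that
\begin{equation}\label{neg}
\|(-\Delta-q+2v^2)\Phi\|_2^2+\gamma^2\|\Phi\|_2^2-\gamma\|v\Phi\|_2^2<0
\end{equation}
for all $\gamma\in[\gamma_0,\gamma_1]$ and all continuous $q,v$ with $|q-1|\leq2\eta$ and $|v-T(y_1)|\leq2\eta$ on $B(0,\rho)$.

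\noindent\textit{Step 2.} There is $R>\sqrt\Lambda$ such that every solution of \eqref{AC} with $v(0)=0$ and $v>0$ in $B(Re_1,R)$ satisfies $|v-T(y_1)|\leq\eta$ on $B(0,\rho)$.

Otherwise, take counterexamples with $R\to\infty$, and let $v$ be their limit. Then $v(0)=0$ and $v\geq0$ in $\{y_1>0\}$. By Lemma \ref{loc}-$(ii)$, $v^2\geq1-\Lambda y_1^{-2}$ in this half-space. So $v>0$ there, by the strong maximum principle. Theorem \ref{known}-$(ii)$ gives $v=T(y_1)$, a contradiction.

\noindent\textit{Step 3.} Suppose that no $K$ works for these $R$ and $\rho$. Then there are counterexamples $\e_n,u_n,x_n$ with $a(x_n)\e_n^{-2/3}\to\infty$. In particular, $\e_n\to0$. Write $\xi_n=\xi(x_n)$, and let $z_n$ be a zero of $u_n$ nearest to $x_n$. Choose an orthogonal matrix $O_n$ with $x_n=z_n+R\xi_nO_ne_1$. Since $Q_\lambda$ does not depend on the sign of $u_n$, we may assume $u_n(x_n)>0$.

By Lemma \ref{blow} and a translation by $Re_1$, the functions
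$$v_n(y)=a(x_n)^{-1/2}u_n(z_n+\xi_nO_ny)$$
converge locally uniformly to a solution $v$ of \eqref{AC}, and $q_n(y)=a(z_n+\xi_nO_ny)/a(x_n)\to1$. We have $v_n(0)=0$ and $v_n>0$ in $B(Re_1,R)$. Lemma \ref{loc}-$(ii)$ gives $v(Re_1)^2\geq1-\Lambda R^{-2}>0$. Hence $v>0$ in $B(Re_1,R)$, and Step 2 applies to $v$. Consequently \eqref{neg} holds with $q=q_n$ and $v=v_n$ for large $n$.

Define $\varphi_n(z_n+\xi_nO_ny)=\Phi(y)$. For $\lambda=\gamma a(x_n)$, the number $Q_\lambda(\varphi_n)$ equals $a(x_n)^2\xi_n^d$ times the left-hand side of \eqref{neg}. So $\varphi_n$ has the required properties, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Lemma \ref{test} with $\gamma_0=\gamma_1=\frac15$, and put $R_d=R$. We may assume $K\geq5$. For small $\e$ the set $D_{K\e^{2/3}}$ is connected and contains $\mathcal K$. The function
$$x\mapsto\dist(x,Z(u))/\xi(x)$$
is continuous on this set. It is at least $R$ at $x_0$, and it vanishes somewhere by Theorem \ref{edge}. So \eqref{touch} holds at some point $x$. By Lemma \ref{test} and Proposition \ref{crit}, $A$ has an eigenvalue larger than $a(x)/5\geq\e^{2/3}$. Orbital instability follows from Proposition \ref{orb}.
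\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that there are counterexamples $u_n$ with $\e_n\to0$ and $\delta_n\to0$. We may assume that they all satisfy $(i)$, or all satisfy $(ii)$. Fix a closed ball $B_0\subset D$. It suffices to find $x_n\in B_0$ for which the limit $v$ in Lemma \ref{blow} has $\sup|v|=1$. Indeed, the second part of that lemma then gives \eqref{hole} for large $n$, with $\mathcal K$ a compact neighborhood of $B_0$, and this contradicts Theorem \ref{main}.

$(i)$ With $a_\pm=\max(\pm a,0)$ we have
$$S_\e(u)+\frac14\int a_+^2\,dx=\int\Big(\frac{\e^2}2|\nabla u|^2+\frac14(u^2-a_+)^2+\frac12a_-u^2\Big)dx.$$
Approximating $\sqrt{a_+}$ in $L^4$ by functions in $C_c^\infty(D)$, we see that the infimum of the right-hand side tends to $0$ with $\e$. Hence $u_n^2\to a$ in $L^2(B_0)$. We can therefore choose $x_n\in B_0$ with $u_n(x_n)^2/a(x_n)\to1$, and then $|v(0)|=1$.

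$(ii)$ Choose $\rho_n\to\infty$ with $\rho_n\e_n\to0$ and $\delta_n\rho_n^d\to0$. For large $n$, the ball $B_0$ contains at least $c(\rho_n\e_n)^{-d}>\ind(L_+)$ disjoint balls of radius $\rho_n\e_n$. The quadratic form of $L_+$ is nonnegative on functions supported in one of them. Let $x_n$ be its center. In the limit we obtain
\begin{equation}\label{stab}
\int\big(|\nabla\phi|^2+(3v^2-1)\phi^2\big)dy\geq0\qquad\text{for all real }\phi\in C_c^\infty(\R^d).
\end{equation}

Assume that $\sup|v|<1$, and put $g=1-v^2$, so that $c\leq g\leq1$. By \eqref{AC} and Theorem \ref{known}-$(i)$,
$$(-\Delta+3v^2-1)g=2|\nabla v|^2-(1-v^2)^2\leq0.$$
The supremum of this expression is negative. Otherwise a limit of translates of $v$ would be $\pm1$ or a kink, which is incompatible with $\sup|v|<1$. For $\phi=\chi_\rho g$ with $\chi_\rho(y)=\chi(y/\rho)$, the integral in \eqref{stab} equals
$$\int\big(g^2|\nabla\chi_\rho|^2+\chi_\rho^2\,g\,(-\Delta+3v^2-1)g\big)dy\leq C\rho^{d-2}-c\rho^d.$$
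This is negative for large $\rho$. Hence $\sup|v|=1$.
\end{proof}

\subsection{Growth rate and number of unstable modes}
When both signs occupy regions of fixed size, Lemma \ref{test} can be applied at many places at once.

\begin{theorem}\label{rate}
Assume \eqref{V}. Let $\Omega$ be a connected open set with $\overline\Omega\subset D$, let $B_+,B_-\subset\Omega$ be disjoint open balls, and let $0<\gamma<1/\sqrt{17}$. There are $c,\e_0>0$ such that, for $\e<\e_0$, every stationary state with $u>0$ on $B_+$ and $u<0$ on $B_-$ satisfies
$$N\big(\gamma\inf\nolimits_\Omega a\big)\geq c\,\e^{1-d}.$$
\end{theorem}

\begin{proof}
Put $\lambda=\gamma\inf_\Omega a$, and apply Lemma \ref{test} with $\gamma_0=\lambda/\mu$ and $\gamma_1=\gamma$. Then $\lambda\in[\gamma_0a(x),\gamma_1a(x)]$ and $\xi(x)\leq C\e$ for all $x\in\Omega$. For small $\e$ we also have $\Omega\subset D_{K\e^{2/3}}$.

Thickening a smooth simple arc from $B_+$ to $B_-$, we get a bi-Lipschitz embedding $F:[0,1]\times[0,1]^{d-1}\to\Omega$ with $F(0,\zeta)\in B_+$ and $F(1,\zeta)\in B_-$ for all $\zeta$. Let $\zeta$ run over a grid of mesh $C_1\e$, with $C_1$ large and fixed. This gives at least $c\e^{1-d}$ curves $F(\cdot,\zeta)$ whose mutual distances exceed $2(R+\rho)\sup_\Omega\xi$.

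For small $\e$, the function $\dist(\cdot,Z(u))/\xi$ is larger than $R$ at the initial point of each curve. It vanishes somewhere on the curve, because $u$ changes sign along it. So each curve contains a point satisfying \eqref{touch}. The corresponding test functions have disjoint supports, hence $Q_\lambda$ is negative definite on their span. Proposition \ref{crit} completes the proof.
\end{proof}

\begin{remark}
Since $N(\mu)=0$, the growth rate in Theorem \ref{rate} has the optimal order. In the variables of \eqref{phys} it is proportional to the chemical potential $\omega$, and the number of unstable modes is at least $c\,\omega^{d-1}$.
\end{remark}

\subsection{Instability analysis for ring and shell profiles}
A radial state may have of the order of $1/\e$ nodes, and then \eqref{hole} can fail. For such states a small amount of mass is enough.

\begin{theorem}\label{radial}
Let $d\geq2$, $V(x)=|x|^2$ and $\mu=1$. There is $C_d>0$ such that, for all $\e>0$, every radial sign-changing stationary state with
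$$\|u\|_2^2\geq C_d\,\e$$
satisfies $N(0)\geq1$. If $d\in\{2,3\}$, such a state is orbitally unstable.
\end{theorem}

\begin{proof}
By Proposition \ref{orb}, only the first assertion needs proof. Suppose that it fails. Then there is a sequence of radial sign-changing states with $N(0)=0$ and $\|u\|_2^2/\e\to\infty$. We omit the index of the sequence and write $r=|x|$, $a=1-r^2$.

\noindent\textit{Step 1.} We bound the mass by the amplitude at $r=\frac12$. Testing \eqref{S} with $u$ gives $\int r^2u^2\leq\int u^2$. So
\begin{equation}\label{mass}
\|u\|_2^2\leq\frac43\int_{B(0,2)}u^2\,dx.
\end{equation}
Since $|u|\leq1$, it follows that $\e\to0$. Put
$$m=\e^2u'(\tfrac12)^2+u(\tfrac12)^2,\qquad E(r)=\e^2u'^2+au^2-\tfrac12u^4.$$
Equation \eqref{S} yields
\begin{equation}\label{E}
E'=-\frac{2(d-1)}r\,\e^2u'^2-2ru^2.
\end{equation}
The function $E$ is monotone and integrable at infinity, so it tends to $0$. Thus
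$$2\int_{1/2}^\infty ru^2\,dr\leq E(\tfrac12)\leq m.$$
We also have the Pohozaev identity
$$\big(r^dE+(d-1)\e^2r^{d-1}uu'\big)'=r^{d-1}\Big(\e^2u'^2+(1-3r^2)u^2+\frac{d-2}2u^4\Big).$$
Integrating it over $(0,\frac12)$ gives $\int_0^{1/2}r^{d-1}u^2dr\leq Cm$. Together with \eqref{mass}, we obtain $\|u\|_2^2\leq Cm$, and hence
\begin{equation}\label{m}
m/\e\to\infty.
\end{equation}

\noindent\textit{Step 2.} We prove that $m\to0$ along a subsequence. Apply Lemma \ref{blow} at the point $\frac12e_1$, with $O_n=I$. Since $u$ is radial, the limit $v$ depends only on $y_1$. It is enough to show that $v\equiv0$. The case $\sup|v|=1$ is excluded by Lemma \ref{blow} and Theorem \ref{main}.

Assume that $0<\sup|v|<1$. Then $v$ is a nonconstant periodic solution of $v''+v-v^3=0$. Differentiating this equation, multiplying by $v'$ and integrating over a period, we find
$$\int\big(v''^2+(2v^2-1)v'^2\big)ds=-\int v^2v'^2\,ds<0.$$
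So the lowest periodic eigenvalue of $-\partial_s^2-1+2v^2$ is a negative number $-\kappa^2$. Let $p>0$ be the corresponding eigenfunction, and define $\Phi$ by \eqref{Phi} with these $p$ and $\kappa$. As $\rho\to\infty$,
$$\frac{\|(-\Delta-1+2v^2)\Phi\|_2}{\|\Phi\|_2}\to0,\qquad\frac{\|v\Phi\|_2^2}{\|\Phi\|_2^2}\to\frac{\int v^2p^2}{\int p^2}>0,$$
where the last integrals are over a period. Hence \eqref{neg} holds with $q=1$ for some $\rho$ and $\gamma>0$. It persists under small uniform perturbations of $q$ and $v$ on $B(0,\rho)$. Rescaling $\Phi$ as in the proof of Lemma \ref{test} and using Proposition \ref{crit}, we get $N(0)\geq1$, a contradiction.

\noindent\textit{Step 3.} Let $I=[\frac12,\frac34]$. By Lemma \ref{loc}-$(i)$, applied to $u/\e$ on balls of radius $\sqrt\e$, we have $u^2\leq a+o(1)$ on $I$. So $E$ is comparable to $\e^2u'^2+u^2$ on $I$, and \eqref{E} gives $|E'|\leq CE$ there. Therefore
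\begin{equation}\label{amp}
cm\leq\e^2u'^2+u^2\leq Cm\qquad\text{on }I.
\end{equation}
It follows that
\begin{equation}\label{J}
\int_Ju^2\,dr\geq cm\e\qquad\text{for every interval }J=[r_0,r_0+\e]\subset I.
\end{equation}
Otherwise, by \eqref{amp} and \eqref{S}, the functions $u(r_0+\e s)/\sqrt m$ would converge in $C^1([0,1])$ to $0$ along a subsequence. This contradicts the lower bound in \eqref{amp}.

Divide $I$ into intervals of length between $\e$ and $2\e$. On each of them, compare a function $f\in H^1(I)$ with its mean value. From \eqref{amp}, \eqref{J} and the Poincar\'e inequality we get
\begin{equation}\label{unc}
\int_Iu^2f^2\,dr\geq cm\int_If^2\,dr-Cm\e^2\int_If'^2\,dr.
\end{equation}

\noindent\textit{Step 4.} We find an eigenvalue of $L$ of size $O(\e)$. Let $Y_l$ be a normalized spherical harmonic of degree $l$, and let $j_l=\e\sqrt{l(l+d-2)}$. The lowest eigenvalue $\nu_l$ of $L$ on functions $f(r)Y_l$ is the minimum of
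\begin{equation}\label{form}
\int_0^\infty\Big(\e^2f'^2+\Big(\frac{j_l^2}{r^2}+r^2-1+2u^2\Big)f^2\Big)r^{d-1}dr
\end{equation}
under the constraint $\int_0^\infty f^2r^{d-1}dr=1$. Note that
$$\frac{j^2}{r^2}+r^2-1=\Big(r-\frac jr\Big)^2+2j-1.$$
Hence $\nu_l>0$ if $j_l\geq\frac12$. On the other hand, fix $0<j_*<\frac12$. Since $u\to0$ uniformly on $I$, a fixed test function supported close to $r=1/\sqrt2$ shows that eventually $\nu_l<0$ whenever $j_l\leq j_*$.

From now on, $l$ is the largest degree with $\nu_l\leq0$, and $f$ is the corresponding minimizer. We have $\e l\leq j_l<\frac12$, so
$$j_{l+1}^2-j_l^2=\e^2(2l+d-1)=O(\e).$$
As $j_{l+1}>j_*$ eventually, for each $j_*<\frac12$, we conclude that $j_l\to\frac12$. The inequality $\nu_l\leq0$ implies $j_l^2\int f^2r^{d-3}dr\leq1$. Using $f$ as a test function in \eqref{form} for the degree $l+1$, we obtain $0<\nu_{l+1}\leq\nu_l+C\e$. Thus
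\begin{equation}\label{nu}
|\nu_l|\leq C\e.
\end{equation}

\noindent\textit{Step 5.} The inequality $\nu_l\leq0$ also gives
$$\int_0^\infty\Big(\e^2f'^2+\Big(r-\frac{j_l}r\Big)^2f^2\Big)r^{d-1}dr\leq1-2j_l\to0.$$
Since $1/\sqrt2$ is an interior point of $I$, we get $\int_If^2r^{d-1}dr\to1$ and $\e^2\int_If'^2dr\to0$. Let $\varphi=f(r)Y_l\in X$. By \eqref{unc}, eventually $\|u\varphi\|_2^2\geq2c_0m$ for some fixed $c_0>0$. Take $\lambda=c_0m$. Then \eqref{nu} and \eqref{m} show that eventually
$$Q_\lambda(\varphi)=\nu_l^2+\lambda^2-\lambda\|u\varphi\|_2^2\leq C\e^2-c_0^2m^2<0.$$
By Proposition \ref{crit}, $N(0)\geq1$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
$(i)$ The profile of the corresponding standing wave of \eqref{phys} has mass $\omega^{1+d/2}\|u\|_2^2$. So the hypothesis of Theorem \ref{radial} says that this mass is at least $C_d\,\omega^{d/2}$. Equivalently, the mass per unit volume of the ball $\{|x|^2<\omega\}$ exceeds a constant that does not depend on $\omega$ or on the number of nodes. According to the numerical results of \cite{Wang}, some lower bound on the mass is necessary for $d=3$.

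$(ii)$ The constants $R_d$ and $C_d$ come from compactness arguments and are not explicit. Our theorems do not decide the stability of radial states below the mass threshold, nor that of nonradial states whose nodal set meets every ball $B(x,R_d\xi(x))$ in the bulk.
\end{remark}

\end{document}
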